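\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\SA}{\mathcal{SA}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Zero Sets and Peak Sets]{Zero Sets and Peak Sets for the Schur--Agler Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in three variables, the Schur--Agler algebra and the algebra of bounded analytic functions have different zero sets, different fields of quotients and different Henkin measures. We construct an inner function on the tridisc on whose zero set no nonzero Schur--Agler function vanishes, and a peak interpolation set for the tridisc algebra which is a set of uniqueness for the Schur--Agler algebra. Both are obtained from inner functions whose powers are almost orthogonal to the entire Schur--Agler class.
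\end{abstract}

\maketitle

\section{Introduction}

If $f$ is analytic on the polydisc $\bb D^d$ and $T=(T_1,\dots,T_d)$ is a tuple of commuting strict contractions on a Hilbert space, then the power series of $f$ defines an operator $f(T)$. The {\em Agler norm} $\|f\|_A$ is the supremum of $\|f(T)\|$ over all such $T$, and the functions of finite Agler norm form the {\em Schur--Agler algebra} $\SA_d\subseteq H^\infty(\bb D^d)$. Its unit ball consists of the transfer functions of unitary colligations \cite{Ag}. For $d\le2$ the Agler norm is the supremum norm, by the theorems of von Neumann and And\^o \cite{An}. For $d\ge3$ it is not \cite{Va}. The old problem of whether the two norms are at least equivalent (see \cite[Chapter 5]{Pa}) was recently answered in the negative in \cite{X}. Thus $\SA_3\ne H^\infty(\bb D^3)$.

This leaves open whether the two algebras have the same function theory. On the disc, for instance, $H^\infty$ and $H^2$ are different spaces with the same zero sets and the same quotients. Three questions arise, each of which would have had a positive answer had the norms been equivalent.
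\begin{enumerate}
\item Is every zero set for $H^\infty(\bb D^d)$ a zero set for $\SA_d$?
\item Is every bounded analytic function a quotient of two functions in $\SA_d$?
\item Do the two algebras have the same exceptional sets on the torus, and the same Henkin measures?
\end{enumerate}
There was some reason for optimism, since passing to a multiple can remove the obstruction to von Neumann's inequality. Knese \cite{Kn} showed that certain rational inner functions on $\bb D^3$ have a monomial multiple of Agler norm one. Hartz \cite{Ha2} showed that $\|z_3^np\|_A\to\|p\|_\infty$ for every polynomial $p$ in three variables.

We answer all three questions in the negative. Theorem~\ref{zerothm} gives an inner function on $\bb D^3$ whose zero set is not even contained in the zero set of a nonzero Schur--Agler function. Theorem~\ref{peakthm} gives a peak interpolation set for the polydisc algebra $A(\bb D^3)$ on which no nonzero Schur--Agler function has radial limit zero. Theorem~\ref{henkinthm} gives a probability measure which lives on a peak set and is Henkin for the Agler norm.

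The third question is the polydisc form of a conjecture of Clou\^atre and Davidson \cite{CD} on the Drury--Arveson space, which was refuted by Hartz \cite{Ha1}. The closest work on the polydisc is \cite{X}. From it we take the idea of building contractions on a lattice with weights that pay for a set of marked edges. The triangular form of the operators goes back to Foguel--Hankel operators \cite[Chapter 10]{Pa}. We cannot use the theorem of \cite{X} as it stands, because we need the failure of von Neumann's inequality to be visible in $L^2$ of Haar measure. The estimates we need are therefore proved from the beginning.

We next fix our notation. Haar measure on $\bb T^3$ is $m$, and $\langle f,g\rangle=\int f\bar g\,dm$. A function $g\in L^1(m)$ is identified with the measure $g\,dm$. We write $\bb N=\{1,2,\dots\}$ and $\bb N_0=\bb N\cup\{0\}$, and $e_1,e_2,e_3$ are the unit vectors of $\bb Z^3$. The word {\em polynomial} means analytic polynomial. The {\em degree} of a trigonometric polynomial $\varphi$ is the largest $|\gamma_j|$ with $\hat\varphi(\gamma)\neq0$, and $\|\varphi\|_W=\sum|\hat\varphi(\gamma)|$. We put $z^L=(z_1^L,z_2^L,z_3^L)$ and note that, for $\psi\in L^1(m)$,
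\begin{equation}\label{indep}
\int\varphi(z)\psi(z^L)\,dm=\int\varphi\,dm\int\psi\,dm\qquad\text{if }\deg\varphi<L.
\end{equation}

\begin{defn}
For a complex measure $\nu$ on $\bb T^3$, the {\bf dual Agler seminorm} is
\[ \|\nu\|_*=\sup\Big\{\Big|\int p\,d\bar\nu\Big| : p \text{ a polynomial},\ \|p\|_A\le1\Big\}. \]
\end{defn}

On $H^2$ this is the norm studied by Hartz and Wang \cite{HW}. It is dominated by the total variation, and hence by the $L^2$ norm. It is lower semicontinuous under weak* convergence of measures, and it depends only on the Fourier coefficients indexed by $\bb N_0^3$.

For polynomials, the Agler norm may be computed with arbitrary commuting contractions. If $f\in\SA_3$ and $f_r(z)=f(rz)$ with $r<1$, then $\|f_r\|_A\le\|f\|_A$, and the Taylor series of $f_r$ converges in the Agler norm. Hence, for every measure $\nu$ and every $g\in L^1(m)$,
\begin{equation}\label{pair}
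\Big|\int f_r\,d\bar\nu\Big|\le\|f\|_A\|\nu\|_*,\qquad |\langle f,g\rangle|\le\|f\|_A\|g\|_*.
\end{equation}

Let $\nu^{[L]}$ be the measure whose Fourier coefficient at $L\gamma$ is $\hat\nu(\gamma)$ and whose other coefficients vanish. For a function $g$ this is $g(z^L)$. If $\nu$ is positive and carried by $E$, then $\nu^{[L]}$ is positive, has the same mass, and is carried by $\{z:z^L\in E\}$.

\begin{lemma}\label{dilate}
If $\varphi$ is a trigonometric polynomial of degree less than $L$, then $\|\varphi\,\nu^{[L]}\|_*\le\|\varphi\|_W\|\nu\|_*$.
\end{lemma}
\begin{proof}
We may take $\varphi=z^\beta$ with all $|\beta_j|<L$. The pairing of a polynomial $p$ with $z^\beta\nu^{[L]}$ equals the pairing of
\[ p_\beta(z)=\sum_\gamma\hat p(L\gamma+\beta)z^\gamma \]
with $\nu$. So it suffices to prove $\|p_\beta\|_A\le\|p\|_A$. If $\beta_j<0$, then $p_\beta=z_jp_{\beta+Le_j}$. We may therefore assume $0\le\beta_j<L$.

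Let $T$ be a commuting triple of contractions on $\cl H$. Index the $L^3$ summands of $\cl H^{L^3}$ by $\kappa\in\{0,\dots,L-1\}^3$. Let $R_j$ move the summand $\kappa$ to the summand $\kappa+e_j$ modulo $L$, acting by $T_j$ if $\kappa_j=L-1$ and by the identity otherwise. The $R_j$ are commuting contractions, and the $(\beta,0)$ entry of $p(R)$ is $p_\beta(T)$.
\end{proof}

\section{Commuting Contractions on a Lattice}

In this section we produce polynomials whose dual Agler seminorm is small. The combinatorial input is a lexicographic example of three orders, no two of which agree on a large set; compare \cite{BBH}.

Let $u_1=(-1,1,1)$, $u_2=(1,-1,1)$, $u_3=(1,1,-1)$, and for $q\ge2$ put
\[ \Gamma_q=\{k_1u_1+k_2qu_2+k_3q^2u_3:\ k_1,k_2,k_3\in\{0,\dots,q-1\}\}. \]
All coordinates of these points are less than $q^3$ in absolute value, and $|\Gamma_q+\Gamma_q|\le8q^3$. For $i\neq j$, we call a subset of $\bb Z^3$ an {\em $(i,j)$-chain} if it can be listed so that the $i$-th and the $j$-th coordinates are both nondecreasing.

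\begin{lemma}\label{chains}
The set $\Gamma_q$ has $q^3$ points. The difference of two distinct points has the sign pattern of one of the vectors $\pm u_l$. An $(i,j)$-chain in $\Gamma_q$ has at most $q$ points.
\end{lemma}
\begin{proof}
Let $k\ne k'$, and let $l$ be the largest index with $k_l\ne k'_l$. The earlier indices contribute at most $q^{l-1}-1$ in absolute value to each coordinate of the difference. So the difference has the sign pattern of $\pm u_l$. If both points lie in an $(i,j)$-chain, then $l$ is the index other than $i$ and $j$. Thus the points of the chain have distinct values of $k_l$.
\end{proof}

We next describe a class of operators, together with a test for them to be contractions. Let $\cl B$ be a finite subset of a disjoint union of copies of $\bb Z^3$, called {\em layers}. Let $V$ be the vector space with basis $\cl B$, and regard points outside $\cl B$ as the zero vector. A {\em path} is a finite sequence in one layer whose steps, called {\em edges}, have the form $(\xi,\xi+e_j)$.

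Suppose we are given finitely many {\em jumps} $J$. Each has a direction $j$, a source $\xi\in\cl B$, a target $\eta\in\cl B$ and a coefficient $c_J\in\bb C$. Define $T_j$ on $V$ by letting $T_j\xi$ be the point $\xi+e_j$, plus the sum of $c_J\eta$ over the jumps of direction $j$ with source $\xi$. To each jump attach positive numbers with
\[ \operatorname{out}(J)\operatorname{in}(J)\ge|c_J|^2. \]
Charge $\operatorname{out}(J)$ to the edge $(\xi,\xi+e_j)$ and $\operatorname{in}(J)$ to the edge $(\eta-e_j,\eta)$.

\begin{lemma}\label{weights}
Suppose that the total charge along every path is at most $1/4$. Then there are weights $1\le W(\xi)\le2$ such that each $T_j$ is a contraction for the norm $\|v\|^2=\sum W(\xi)|v_\xi|^2$.
\end{lemma}
\begin{proof}
For any point $\xi$ of a layer, let $W(\xi)$ be $1$ plus $4$ times the largest total charge of a path starting at $\xi$. Fix $j$, and consider only jumps of direction $j$. Let $X(\xi)$ be the sum of $\operatorname{out}(J)$ over the jumps from $\xi$, and let $Y(\eta)\le1/4$ be the sum of $\operatorname{in}(J)$ over the jumps to $\eta$. Then
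\[ W(\xi)\ge W(\xi+e_j)+4X(\xi)+4Y(\xi+e_j). \]
By the Cauchy--Schwarz inequality,
\[ |(T_jv)_\eta|^2\le(1+Y(\eta))\Big(|v_{\eta-e_j}|^2+\sum_{J:\,\xi\to\eta}\operatorname{out}(J)|v_\xi|^2\Big). \]
Multiply by $W(\eta)$ and sum over $\eta\in\cl B$. The coefficient of $|v_\xi|^2$ on the right is at most
\[ W(\xi+e_j)+2Y(\xi+e_j)+\tfrac52X(\xi)\le W(\xi).\qedhere \]
\end{proof}

Now fix integers $h,q\ge2$ and $b_0\ge q^3$. Set $N=h^3$, $M=q^3$, $b=b_0+q^3$, $B=2b+1$, and
\[ S=\Gamma_h+(h^3,h^3,h^3)\subseteq\bb N^3,\qquad \Lambda=\Gamma_q+(b_0,b_0,b_0)\subseteq[1,b]^3. \]
For $s\in S$ let $t_j(s)=B^{s_j}$ and
\[ \Lambda_s=\{(\lambda_1t_1(s),\lambda_2t_2(s),\lambda_3t_3(s)):\lambda\in\Lambda\}. \]
Given numbers $a_s(\lambda)$ of modulus one, put
\begin{equation}\label{As}
A_s(z)=\sum_{\lambda\in\Lambda_s}a_s(\lambda)z^\lambda .
\end{equation}

\begin{thm}\label{dualthm}
For every choice of the numbers $a_s(\lambda)$,
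\[ \Big\|\sum_{s\in S}A_s^2\Big\|_*\le1000\,Mhq. \]
\end{thm}
\begin{proof}
Let $U_s$ be the set of $\sigma\in\bb Z^3$ such that $\sigma_j\ge t_j(s)$ for at least two indices $j$. Note that $U_s+\bb N_0^3\subseteq U_s$. We call $(\sigma,\sigma+e_j)$ an {\em $s$-crossing} if $\sigma\in\bb N_0^3\setminus U_s$ and $\sigma+e_j\in U_s$. In that case $\sigma_j+1=t_j(s)$, and there is exactly one index $l$ with $\sigma_l\ge t_l(s)$. We have $l\ne j$, and we call $l$ the {\em type} of the crossing.

Put $n=2b\max_{s,j}t_j(s)$ and $\alpha=(576Mhq)^{-1/2}$. The basis $\cl B$ consists of the following vectors:
\begin{itemize}
\item $x_\sigma$, for $\sigma\in\{0,\dots,n\}^3$, placed at $\sigma$ in a first layer;
\item $g_{s,\rho}$, for $s\in S$ and $|\rho_j|\le bt_j(s)$, placed at $\rho$ in a layer indexed by $s$;
\item $y_\tau$, for $\tau\in\{0,\dots,n\}^3$, placed at $-\tau$ in a last layer.
\end{itemize}
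For $s\in S$ and $\lambda\in\Lambda_s$ there are two kinds of jumps of direction $j$. Both have coefficient $\alpha\overline{a_s(\lambda)}$, and they are present whenever their source and target lie in $\cl B$.
\begin{itemize}
\item An {\em entry} goes from $x_\sigma$ to $g_{s,\sigma+e_j-\lambda}$ when $(\sigma,\sigma+e_j)$ is an $s$-crossing. It has $\operatorname{out}=24q\alpha^2$ and $\operatorname{in}=1/(24q)$.
\item An {\em exit} goes from $g_{s,\rho}$ to $y_{\lambda-\rho-e_j}$ when $(\lambda-\rho-e_j,\lambda-\rho)$ is an $s$-crossing. It has $\operatorname{out}=1/(24q)$ and $\operatorname{in}=24q\alpha^2$.
\end{itemize}

We first verify the hypothesis of Lemma~\ref{weights}. Consider a path in the layer $s$. An entry charged to its edge $(\rho,\rho+e_j)$ comes from a crossing $(\rho+\lambda,\rho+\lambda+e_j)$, and a given $\lambda$ occurs at most once along the path. If the crossing has type $l$ and $i\ne l$, then $\lambda_i$ is the unique multiple of $t_i(s)$ with $0\le\rho_i+\lambda_i<t_i(s)$. This is a nonincreasing function of $\rho_i$. So the $\lambda$ of type $l$ form a chain in the other two coordinates, and there are at most $q$ of them by Lemma~\ref{chains}.

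For an exit of type $l$ charged to the edge ending at $\rho'$, we have instead $0\le\lambda_i-\rho'_i<t_i(s)$ for $i\neq l$. The same count applies. The total charge of the path is thus at most $6q/(24q)=1/4$.

Consider next a path in the first layer. For each $s$ it contains at most one $s$-crossing, and this carries at most $M$ entries. Suppose the crossing $(\sigma,\sigma+e_j)$ has type $l$ and carries an entry. Then $\sigma_l\le2bt_l(s)$, so
\[ \sigma_j+1=B^{s_j},\qquad B^{s_l}\le\sigma_l<B^{s_l+1}. \]
Hence, for fixed $j$ and $l$, the points $s$ that occur form a $(j,l)$-chain in $S$, and there are at most $h$ of them. The total charge is at most $6h\cdot M\cdot24q\alpha^2=1/4$.

A path in the last layer is a decreasing sequence of indices $\tau$. Its charged edges are reversed $s$-crossings $(\tau,\tau+e_j)$ with $\tau_l\le2bt_l(s)$, each carrying at most $M$ exits for that $s$. So the same estimate holds there. By Lemma~\ref{weights}, we may regard $T_1,T_2,T_3$ as contractions.

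For $\sigma\in\bb N_0^3$ define
\begin{multline*}
v_\sigma=x_\sigma+\alpha\sum_{s:\,\sigma\in U_s}\ \sum_{\lambda\in\Lambda_s}\overline{a_s(\lambda)}\,g_{s,\sigma-\lambda}\\
+\alpha^2\sum_{s\in S}\ \sum_{\substack{\lambda,\lambda'\in\Lambda_s\\ \lambda+\lambda'-\sigma\in\bb N_0^3\setminus U_s}}\overline{a_s(\lambda)a_s(\lambda')}\,y_{\lambda+\lambda'-\sigma}.
\end{multline*}
Then $v_0=x_0$, since $0\notin U_s$ and $\lambda+\lambda'\in U_s$. We claim that $T_jv_\sigma=v_{\sigma+e_j}$.

This is clear in the first layer. In the layer $s$, the terms already present are shifted, and the entries supply the new terms exactly when $(\sigma,\sigma+e_j)$ is an $s$-crossing. The truncations do no harm here: $g_{s,\sigma-\lambda}$ can vanish only because a coordinate of $\sigma-\lambda$ is too large, and if $g_{s,\sigma+e_j-\lambda}\ne0$ then $x_\sigma\in\cl B$.

In the last layer, fix $s,\lambda,\lambda'$ and put $\tau=\lambda+\lambda'-\sigma$. The corresponding term occurs in $v_{\sigma+e_j}$ exactly when $\tau-e_j\in\bb N_0^3\setminus U_s$. If $\tau\notin U_s$, this term is the shift of the term in $v_\sigma$. If $\tau\in U_s$, then $(\tau-e_j,\tau)$ is an $s$-crossing, so $\tau_i\le t_i(s)$ for two indices $i$. Since $\lambda_i+\lambda'_i\ge2t_i(s)$, this forces $\sigma\in U_s$. Moreover $\sigma-\lambda=\lambda'-\tau$, so $g_{s,\sigma-\lambda}\in\cl B$. The required term is then produced by the exit from $g_{s,\sigma-\lambda}$ that belongs to $\lambda'$. Every exit from a term of $v_\sigma$ is of this form, and the claim follows.

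Consequently the span of the $v_\sigma$ is invariant, and the $T_j$ commute on it. For a polynomial $p$, the coefficient of $y_0$ in $p(T)x_0=\sum\hat p(\sigma)v_\sigma$ is $\alpha^2\langle p,\sum A_s^2\rangle$. Since all weights lie in $[1,2]$, its modulus is at most $\sqrt2\,\|p\|_A$. Finally, $576\sqrt2<1000$.
\end{proof}

\section{Inner Functions Almost Orthogonal to the Schur--Agler Class}

The polynomials of Theorem~\ref{dualthm} are sums of peaks that seldom overlap. Our first task is to remove the overlaps without losing analyticity. The bounded polynomials that result are then used as the increments of an inner function.

\begin{lemma}\label{tournament}
Let $\to$ be a relation on a finite set such that, for $r\ne s$, exactly one of $r\to s$ and $s\to r$ holds, and such that $s\to s$ never holds. If $0\le f_s\le1$, then
\[ \sum_sf_s\exp\Big(-\sum_{r\to s}f_r\Big)\le3. \]
\end{lemma}
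\begin{proof}
Let $F(t)$ be the sum of $f_s$ over the set $S_t$ of those $s$ with $\sum_{r\to s}f_r\le t$. Counting the pairs inside $S_t$ gives
\[ tF(t)\ge\sum_{r,s\in S_t,\ r\to s}f_rf_s\ge\tfrac12\big(F(t)^2-F(t)\big). \]
So $F(t)\le2t+1$. The sum in question equals $\int_0^\infty F(t)e^{-t}\,dt\le3$.
\end{proof}

\begin{prop}\label{block}
For each $\delta\in(0,1)$ there is $c>0$ with the following property. For every $\varepsilon>0$ there are polynomials $g$ and $G$, divisible by $z_1z_2z_3$, such that
\[ \|g\|_\infty\le\delta,\qquad\|g\|_2\ge c,\qquad\|g-G\|_2\le\delta\|g\|_2,\qquad\|G\|_*\le\varepsilon. \]
\end{prop}
\begin{proof}
We use the notation of Section 2 with $q=Kh$ for an integer $K$, and we put $\varrho=N/M=K^{-3}$. Choose a polynomial $P$ in one variable, of degree $D$ say, with
\[ |P(w)-e^{-w}|\le\frac1{MN}\qquad\text{for }|w|\le2N. \]
Take $b_0=(D+2)q^3$. In \eqref{As} take $a_s(\lambda)=\zeta_s^\lambda$, where the $\zeta_s\in\bb T^3$ are independent and uniformly distributed. Set
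\[ Q_s=A_s^2/M^2,\qquad f_s=|A_s|^2/M^2,\qquad Q=\sum_{s}Q_s. \]
Then $0\le f_s=|Q_s|\le1$, $\|f_s\|_W=1$ and $\int f_s\,dm=1/M$.

The moduli of the coefficients of $A_s^2$ have sum $M^2$, and at most $8M$ of them are nonzero. Hence $1/(8M)\le\|Q_s\|_2^2\le1/M$. Distinct points of $S$ have distinct first coordinates and $B>2b$, so the $Q_s$ have disjoint spectra. Together with Theorem~\ref{dualthm}, this gives
\begin{equation}\label{Qest}
\|Q\|_2^2\ge\varrho/8,\qquad\|Q\|_*\le\frac{1000}{K^2h}.
\end{equation}

Let $H_{s,j}$ be the analytic completion of $f_s$ in the variable $z_j$, that is,
\[ H_{s,j}=\sum_{\gamma_j=0}\hat f_s(\gamma)z^\gamma+2\sum_{\gamma_j>0}\hat f_s(\gamma)z^\gamma. \]
On $\bb T^3$ we have $\re H_{s,j}=f_s$ and $|H_{s,j}|\le2$. Also $\int H_{s,j}\,dm=1/M$ and $\|H_{s,j}\|_2^2\le4/M$.

For $r,s\in S$ write $r\to s$ if $r$ is larger than $s$ in exactly one coordinate, and denote that coordinate by $j(r,s)$. By Lemma~\ref{chains}, this relation satisfies the hypothesis of Lemma~\ref{tournament}. Define
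\[ V_s=\sum_{r\to s}H_{r,j(r,s)},\qquad p=\sum_sQ_sP(V_s). \]

Every frequency $\gamma$ of $V_s$ satisfies $\gamma_i\ge-2q^3t_i(s)$ for all $i$. Indeed, for the term indexed by $r$, either $i=j(r,s)$ and $\gamma_i\ge0$, or else $t_i(r)\le t_i(s)$. Every frequency of $Q_s$ satisfies $\gamma_i\ge2(D+1)q^3t_i(s)$. Hence $p$ is a polynomial divisible by $z_1z_2z_3$. Since $|V_s|\le2N$ and $\re V_s=\sum_{r\to s}f_r$, Lemma~\ref{tournament} gives $\|p\|_\infty\le4$.

We now estimate $p-Q$. As $|1-e^{-w}|\le|w|$ for $\re w\ge0$, on $\bb T^3$ we have
\[ |p-Q|\le\frac1M+\sum_sf_s|V_s|. \]
Fix $z$. The values at $z$ of the functions indexed by $s$ depend only on $\zeta_sz$. They are therefore independent for different $s$, and their expectations are integrals against $m$. Thus any subsum $V$ of some $V_s$ satisfies
\[ \bb E|V|^2\le\varrho^2+4\varrho\le5\varrho. \]
In particular $\sum_s\bb E f_s^2|V_s|^2\le5\varrho^2$.

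If $r\to s$, write $V_s=V'+H_{r,j(r,s)}$. Neither $V'$ nor $V_r$ involves $\zeta_r$ or $\zeta_s$, so
\[ \bb E\,f_rf_s|V_r||V_s|\le M^{-2}\,\bb E\,|V_r|(|V'|+2)\le10M^{-2}. \]
It follows that $\bb E(\sum f_s|V_s|)^2\le15\varrho^2$. Integrating in $z$, we find a choice of the $\zeta_s$ for which $\|p-Q\|_2\le4\varrho+1/M\le5\varrho$.

Finally, fix $K$ so large that $5\varrho\le(\delta/2)\sqrt{\varrho/8}$. By \eqref{Qest}, $\|p\|_2\ge\|Q\|_2/2$ and $\|p-Q\|_2\le\delta\|p\|_2$. Put $g=\delta p/4$, $G=\delta Q/4$ and $c=(\delta/8)\sqrt{\varrho/8}$. The constant $c$ does not depend on $h$, while $\|G\|_*\to0$ as $h\to\infty$.
\end{proof}

The iteration in the next proof is of the kind introduced by Aleksandrov \cite{Al} to construct inner functions in the ball.

\begin{thm}\label{innerthm}
Let $n_0\in\bb N$ and $\varepsilon>0$. There are polynomials $\theta_k$, divisible by $z_1z_2z_3$ and with $\|\theta_k\|_\infty\le1$, which converge in $L^2(m)$ to an inner function $\theta$ and satisfy
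\[ \|\theta_k^n\|_*\le\varepsilon,\qquad\|\theta^n\|_*\le\varepsilon\qquad(k\ge0,\ 1\le n\le n_0). \]
\end{thm}
\begin{proof}
Let $\delta\le1/2$ satisfy $3n_0^2\delta\le\varepsilon$, and let $c$ be given by Proposition~\ref{block}. Start with $\theta_0=0$. Given $\theta_k$, of degree $D_k$, put $\varphi_k=1-|\theta_k|^2$ on $\bb T^3$. Choose $g_k,G_k$ as in Proposition~\ref{block}, with $\|G_k\|_*$ so small that
\[ n\|\theta_k^{n-1}\varphi_k\|_W\|G_k\|_*\le\delta2^{-k-1}\qquad(1\le n\le n_0). \]
For an integer $L_k>2n_0D_k$, to be restricted further below, set
\[ d_k=\varphi_k\,g_k(z^{L_k}),\qquad\theta_{k+1}=\theta_k+d_k. \]

All coordinates of all frequencies of $d_k$ are at least $L_k-D_k>D_k$. So $\theta_{k+1}$ is a polynomial divisible by $z_1z_2z_3$, and $d_k$ is orthogonal to $\theta_k$. Since $x+(1-x^2)/2\le1$, we have $\|\theta_{k+1}\|_\infty\le1$. Therefore $\sum\|d_k\|_2^2\le1$, and $\theta_k$ converges in $L^2$ to some $\theta$. By \eqref{indep},
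\[ \|d_k\|_2=\|\varphi_k\|_2\|g_k\|_2\ge c\|\varphi_k\|_2. \]
Thus $\varphi_k\to0$ in $L^2$, and $\theta$ is inner.

For $1\le n\le n_0$ define $R_{k,n}$ by
\[ \theta_{k+1}^n-\theta_k^n=n\theta_k^{n-1}\varphi_k\,G_k(z^{L_k})+R_{k,n}. \]
By Lemma~\ref{dilate}, the first term on the right has dual Agler seminorm at most $\delta2^{-k-1}$. Taylor's formula and $|d_k|\le\delta$ give
\[ |R_{k,n}|\le n\,\varphi_k\,|(g_k-G_k)(z^{L_k})|+\tfrac12n^2\delta|d_k|. \]
Hence $\|R_{k,n}\|_2\le2n^2\delta\|d_k\|_2$, by \eqref{indep} again.

The binomial formula shows that the frequencies of $R_{k,n}$ have all coordinates at least $L_k-D_k$. We require that this number exceed the degrees of all $R_{i,n}$ with $i<k$ and $n\le n_0$. Then, for fixed $n$, the $R_{k,n}$ are pairwise orthogonal. Summing, we obtain
\[ \|\theta_k^n\|_*\le\delta+\Big\|\sum_{i<k}R_{i,n}\Big\|_2\le\delta+2n^2\delta\le\varepsilon. \]
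The estimate passes to $\theta^n$, which is the $L^2$ limit of $\theta_k^n$.
\end{proof}

\section{Zero Sets in the Tridisc}

We now show that a bounded function vanishing on a level set of an inner function has its low Taylor coefficients determined by its pairings with the powers of that function. Theorem~\ref{innerthm} makes these pairings small.

We need Frostman's theorem \cite[Theorem II.6.4]{Ga}: if $\psi$ is a nonconstant inner function on $\bb D$, then $(\psi-a)/(1-\bar a\psi)$ is a Blaschke product for all $a\in\bb D$ outside a set of capacity zero, and hence of area zero.

\begin{lemma}\label{level}
Let $\psi$ be an inner function on $\bb D^3$ which vanishes at the origin to order at least $k\ge1$. For almost every $a\in\bb D$ the following holds. If $f\in H^\infty(\bb D^3)$ vanishes on $\{\psi=a\}$, $\beta\in\bb N_0^3$ and $|\beta|=\beta_1+\beta_2+\beta_3<k$, then
\[ \hat f(\beta)=-\sum_{n\ge1}a^n\langle f,z^\beta\psi^n\rangle. \]
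\end{lemma}
\begin{proof}
For almost every $\zeta\in\bb T^3$, the slice $\psi_\zeta(w)=\psi(w\zeta)$ is a nonconstant inner function on $\bb D$. Call $(a,\zeta)$ {\em good} if $(\psi_\zeta-a)/(1-\bar a\psi_\zeta)$ is a Blaschke product with simple zeros. This is a measurable condition, since an inner function is a Blaschke product exactly when the circular means of the logarithm of its modulus tend to $0$.

Each nonconstant $\psi_\zeta$ has only countably many critical values. So by the theorems of Frostman and Fubini, for almost every $a$ the pair $(a,\zeta)$ is good for almost every $\zeta$. Fix such an $a$.

If $(a,\zeta)$ is good, then $f_\zeta=(\psi_\zeta-a)v$ for some $v\in H^\infty(\bb D)$. On the circle we therefore have
\[ \frac{f_\zeta}{1-a\overline{\psi_\zeta}}=\psi_\zeta v, \]
and the Fourier coefficient of order $|\beta|$ of this function is zero. Multiplying by $\bar\zeta^\beta$ and integrating in $\zeta$, we get
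\[ \int f\,\bar z^\beta(1-a\bar\psi)^{-1}\,dm=0. \]
It remains to expand the geometric series.
\end{proof}

\begin{thm}\label{zerothm}
There is an inner function $\Theta$ on $\bb D^3$, with $\Theta(0)\neq0$, such that the only function in $\SA_3$ vanishing on $\{z\in\bb D^3:\Theta(z)=0\}$ is the zero function.
\end{thm}
\begin{proof}
For $k\ge1$ choose $n_k$ with $2^{k+1}(1-2^{-k-1})^{n_k}\le1/k$. Apply Theorem~\ref{innerthm} with $n_0=n_k$ and $\varepsilon=1/(kn_k)$, and put $\psi_k(z)=\theta(z^k)$. This inner function vanishes at the origin to order at least $3k$. By Lemma~\ref{dilate},
\[ \|z^\beta\psi_k^n\|_*\le\frac1{kn_k}\qquad(1\le n\le n_k,\ 0\le\beta_j<k). \]

Choose $a_k$ for which Lemma~\ref{level} holds for $\psi_k$, with
\[ 1-2^{-k}<|a_k|<1-2^{-k-1}. \]
Suppose that $\|f\|_A\le1$ and that $f$ vanishes on $\{\psi_k=a_k\}$. By Lemma~\ref{level} and \eqref{pair},
\begin{equation}\label{small}
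|\hat f(\beta)|\le\frac1k+\sum_{n>n_k}|a_k|^n\le\frac2k\qquad(0\le\beta_j<k).
\end{equation}

Now let
\[ \Theta_l=\prod_{k=1}^l\frac{\bar a_k}{|a_k|}\,\frac{a_k-\psi_k}{1-\bar a_k\psi_k}. \]
These functions are inner, and $\|\Theta_l-\Theta_i\|_2^2=2-2\prod_{i<k\le l}|a_k|$ for $i<l$. So they converge in $H^2$, and hence pointwise in $\bb D^3$, to an inner function $\Theta$ with $\Theta(0)=\prod|a_k|>0$. The zero set of $\Theta$ contains every set $\{\psi_k=a_k\}$. A function in the unit ball of $\SA_3$ which vanishes there satisfies \eqref{small} for all $k$, and so is zero.
\end{proof}

\begin{cor}\label{quotcor}
No nonzero analytic multiple of $\Theta$ lies in $\SA_3$. In particular, $\Theta$ is not a quotient of two functions in $\SA_3$, and the invariant subspace $\Theta H^2(\bb D^3)$ contains no nonzero function in $\SA_3$.
\end{cor}

\section{Peak Sets and Henkin Measures}

We turn to the boundary. A compact set $E\subseteq\bb T^3$ is {\em null} if $|\nu|(E)=0$ for every measure $\nu$ on $\bb T^3$ that annihilates $A(\bb D^3)$. By \cite[Theorem 6.1.2]{Ru}, $E$ is null if and only if it is a zero set for $A(\bb D^3)$, if and only if it is a peak set, if and only if it is a peak interpolation set.

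It follows that compact subsets of null sets are null, and so are countable unions of null sets when they are compact. If $E$ is null, then so is $\{z:z^L\in E\}$.

A measure $\nu$ is {\em Henkin} for a given norm if $\int p_n\,d\nu\to0$ whenever the polynomials $p_n$ are bounded in that norm and tend to $0$ pointwise on $\bb D^3$. The measure in the next lemma is a generalized Riesz product.

\begin{lemma}\label{riesz}
For $0<\varepsilon<1$ there are a probability measure $\mu$ and a null set $E$ such that:
\begin{enumerate}
\item $\mu(E)\ge1-\varepsilon$ and $\|\mu-m\|_*\le\varepsilon$;
\item for each $\phi\in L^1(\mu)$, the measure $\phi\mu$ is a limit of trigonometric polynomials in the seminorm $\|\cdot\|_*$;
\item some uniformly bounded sequence of polynomials tends to $0$ on $\bb D^3$ and to the indicator function of $E$ on $\bb T^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We construct trigonometric polynomials $W_j\ge0$ of mean one, polynomials $u_j$, and compact sets $E_j$. Put $W_0=1$, and suppose that the steps before step $j$ have been carried out.

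Let $\eta=\varepsilon8^{-j}$, and choose $n$ with $1/(n+1)\le\eta/4$. Theorem~\ref{innerthm} provides a polynomial $u$, divisible by $z_1z_2z_3$, with $\|u\|_\infty\le1$ and
\[ 1-\|u\|_2^2\le\frac\eta{4n},\qquad\|u^i\|_*\le\frac{\varepsilon2^{-j}}{n\|W_{j-1}\|_W}\quad(1\le i\le n). \]
Set
\[ w=1+2\re\sum_{i=1}^n\Big(1-\frac i{n+1}\Big)u^i. \]
This is the harmonic extension of a Fej\'er kernel, evaluated at $u$, so $w\ge0$. It has mean one. Since $\|\bar u^i\|_*=0$, we have $\|W_{j-1}\|_W\|w-1\|_*\le\varepsilon2^{-j}$.

For $i\ge2$,
\[ \Big|\int u\bar u^i\,dm\Big|=\Big|\int(|u|^2-1)\bar u^{i-1}\,dm\Big|\le1-\|u\|_2^2. \]
Hence $\re\int uw\,dm\ge1-\frac1{n+1}-n(1-\|u\|_2^2)\ge1-\eta/2$, and so
\begin{equation}\label{conc}
\int|1-u|^2w\,dm\le2-2\re\int uw\,dm\le\eta.
\end{equation}

Choose a trigonometric polynomial $\chi_j$ within $1/j$, uniformly on $\bb T^3$, of the function
\[ \max\Big(0,\ 1-j\operatorname{dist}\Big(z,\bigcap_{i<j}E_i\Big)\Big). \]
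Then choose
\[ L_j>j+\deg W_{j-1}+\deg\chi_j+\sum_{i<j}\deg u_i, \]
and put
\[ u_j=u(z^{L_j}),\qquad W_j=W_{j-1}\,w(z^{L_j}),\qquad E_j=\{z\in\bb T^3:|1-u_j|\le2^{-j}\}. \]

By \eqref{indep}, $W_j$ has mean one, and each Fourier coefficient of $W_j$ is eventually constant. So $W_j$ converges weak* to a probability measure $\mu$. The same formula, together with \eqref{conc}, gives
\[ \int|1-u_j|^2\,d\mu=\int|1-u_j|^2W_j\,dm\le\varepsilon8^{-j}. \]
By Chebyshev's inequality, $E=\bigcap E_j$ has $\mu(E)\ge1-\varepsilon$.

Lemma~\ref{dilate} shows that $\|z^\beta(W_j-W_{j-1})\|_*\le\varepsilon2^{-j}$ when all $|\beta_i|\le j$. By lower semicontinuity,
\[ \|z^\beta(\mu-W_k)\|_*\le\varepsilon2^{-k}\qquad\text{when all }|\beta_i|\le k. \]
The case $k=0$ completes (1). The general case gives (2) for $\phi=z^\beta$, and (2) follows for all $\phi$ because $\|\phi\mu\|_*\le\|\phi\|_{L^1(\mu)}$.

The functions $\chi_ju_j$ are polynomials divisible by $(z_1z_2z_3)^j$, and they are bounded by $2$. So they tend to $0$ on $\bb D^3$. On $\bb T^3$ they tend to $1$ on $E$ and to $0$ off $E$, which proves (3).

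Finally, suppose $\nu$ annihilates $A(\bb D^3)$ and $\beta\in\bb Z^3$. Then $\int z^\beta\chi_ju_j\,d\nu=0$ for large $j$, so $\int_Ez^\beta\,d\nu=0$. Thus $|\nu|(E)=0$, and $E$ is null.
\end{proof}

\begin{thm}\label{henkinthm}
There is a probability measure $\nu$, carried by a peak set for $A(\bb D^3)$, such that every measure absolutely continuous with respect to $\nu$ is Henkin for the Agler norm. The measure $\nu$ is not Henkin for the supremum norm.
\end{thm}
\begin{proof}
Take $\varepsilon=1/2$ in Lemma~\ref{riesz}, and let $\nu$ be the normalized restriction of $\mu$ to $E$. Trigonometric polynomials are Henkin measures, and a $\|\cdot\|_*$-limit of measures whose conjugates are Henkin for the Agler norm has the same property. So the first assertion follows from (2). The second follows from (3).
\end{proof}

\begin{thm}\label{peakthm}
There is a peak interpolation set $E\subseteq\bb T^3$ for $A(\bb D^3)$ with the following property. If $f\in\SA_3$ and $\lim_{r\to1}f(r\zeta)=0$ for every $\zeta\in E$, then $f=0$.
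\end{thm}
\begin{proof}
We first claim that, for each nonempty open $U\subseteq\bb T^3$, each $\beta\in\bb N_0^3$ and each $\eta>0$, there is a measure $\omega$ carried by a null subset of $U$ with $\|\omega-z^\beta\|_*\le\eta$.

A function in $H^2(\bb D^3)$ whose boundary values vanish almost everywhere on $U$ is zero \cite[Theorem 3.3.5]{Ru}. So the orthogonal projections onto $H^2$ of the smooth functions supported in $U$ are dense in $H^2$. Choose such a smooth function $\psi$ with $\|\psi-z^\beta\|_*\le\eta/2$.

Let $\mu$ and $E'$ be given by Lemma~\ref{riesz} for a small $\varepsilon$, and let $\nu$ be the restriction of $\mu$ to $E'$. Then $\|\nu-m\|_*\le2\varepsilon$. The measure $\omega=\psi\,\nu^{[L]}$ is carried by the null set $\operatorname{supp}\psi\cap\{z:z^L\in E'\}$. Apply Lemma~\ref{dilate} to the part of the Fourier series of $\psi$ of degree less than $L$, and estimate the remainder in total variation. This gives
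\[ \|\omega-\psi\|_*\le2\varepsilon\sum_\gamma|\hat\psi(\gamma)|+2\sum_{\max_j|\gamma_j|\ge L}|\hat\psi(\gamma)|. \]
The right side is at most $\eta/2$ for small $\varepsilon$ and large $L$. The claim follows.

Let $(\beta_i)$ be a sequence in which each element of $\bb N_0^3$ occurs infinitely often. Let $U_i$ be the ball of radius $1/i$ in $\bb T^3$ about $\mathbf 1=(1,1,1)$. Choose measures $\omega_i$, carried by null sets $K_i\subseteq U_i$, with $\|\omega_i-z^{\beta_i}\|_*\le1/i$. The set $E=\{\mathbf 1\}\cup\bigcup K_i$ is compact and is a countable union of null sets. So it is a peak interpolation set.

If $f\in\SA_3$ has radial limit zero on $E$, then $\int f_r\,d\bar\omega_i\to0$ as $r\to1$, by dominated convergence. Now \eqref{pair} gives $|\hat f(\beta_i)|\le\|f\|_A/i$ for every $i$. Hence $f=0$.
\end{proof}

\section{Examples and Applications}

We close with some consequences for approximation, factorization, interpolation and the functional calculus.

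\begin{ex}
Every function in the unit ball of $H^\infty(\bb D^3)$ is an $L^2$ limit of polynomials, each of finite Agler norm. This approximation has no uniformity at all. Let $\theta$ be given by Theorem~\ref{innerthm}. If $\|f\|_A\le R$, then
\[ \|\theta-f\|_2^2\ge1-2R\varepsilon. \]
Thus, for any $R$, there is an inner function which no function of Agler norm at most $R$ approximates appreciably better than the zero function does.
\end{ex}

\begin{ex}
The second question of the introduction has a negative answer even for continuous functions without zeros in $\bb D^3$. Let $\phi\in A(\bb D^3)$ peak on the set $E$ of Theorem~\ref{peakthm}, and put $F=1-\phi$. Then $\re F>0$ on $\bb D^3$. For every $g\in H^\infty(\bb D^3)$, the product $Fg$ has radial limit zero on $E$. So $Fg\notin\SA_3$ unless $g=0$. In particular, $F$ is not a quotient of two Schur--Agler functions.
\end{ex}

\begin{ex}
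The same set shows that the peak interpolation theorem for the polydisc algebra has no version with finite Agler norm. Since $E$ is a set of uniqueness, it has more than one point. So there are nonzero $f,g\in C(E)$ with $fg=0$. Both extend to $A(\bb D^3)$. If both had extensions in $\SA_3\cap A(\bb D^3)$, the product of the extensions would vanish identically by Theorem~\ref{peakthm}, which is impossible.
\end{ex}

\begin{ex}
Let $d>3$, and regard $\Theta$ and $F$ as functions on $\bb D^d$. Fixing the last $d-3$ variables at a point of $\bb D^{d-3}$ does not increase the Agler norm. Hence Theorem~\ref{zerothm}, Corollary~\ref{quotcor} and the assertion about $F$ hold on every polydisc of dimension at least three. By And\^o's theorem they fail in lower dimensions.
\end{ex}

Our last application uses a theorem of Mittal and Paulsen \cite{MP}: the algebra $\SA_d$ is a dual operator algebra, and a bounded net in it converges weak* if and only if it converges pointwise on $\bb D^d$.

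\begin{cor}
There are three commuting unitaries, whose joint spectrum is a peak set for $A(\bb D^3)$, such that their polynomial calculus extends to a weak*-continuous homomorphism on $\SA_3$ but not to one on $H^\infty(\bb D^3)$.
\end{cor}
\begin{proof}
Let $\nu$ be the measure of Theorem~\ref{henkinthm}, and consider multiplication by the coordinates on $L^2(\nu)$. The joint spectrum is the support of $\nu$, which is null. Since $\nu$ is not Henkin for the supremum norm, there is no weak*-continuous extension to $H^\infty(\bb D^3)$.

By Lemma~\ref{riesz}(2) and \eqref{pair}, for $f\in\SA_3$ the functions $f_r$ converge weak* in $L^\infty(\nu)$ to some $\pi(f)$. Moreover, for $\phi\in L^1(\nu)$, the functional $f\mapsto\int\pi(f)\phi\,d\nu$ is a norm limit of finite combinations of Taylor coefficients. These are weak*-continuous by \cite{MP} and the Krein--Smulian theorem. So $\pi$ is weak*-continuous.

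Finally, $\pi(f_rg)=f_r\pi(g)$ for $f,g\in\SA_3$. Letting $r\to1$ shows that $\pi$ is multiplicative.
\end{proof}

\begin{remark}
The function $\Theta$ is very irregular near the torus. We do not know whether it can be replaced in Theorem~\ref{zerothm} by a function of the polydisc algebra. Nor do we have a geometric description of the zero sets of $\SA_3$, either in the tridisc or on the torus. Our results show that the corresponding descriptions for $H^\infty(\bb D^3)$ and $A(\bb D^3)$, whatever form they take, cannot serve.
\end{remark}

\end{document}
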